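\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\I_\bullet}
\newcommand{\Iw}{\I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\A}{\mathcal A}
\newcommand{\Ap}{{\mathcal A'}}
\newcommand{\U}{\mathbf U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Uid}{\dot{\mathbf U}^\imath}
\newcommand{\Usd}{\dot{\mathbf U}^{*,\imath}}
\newcommand{\Pd}{\dot{\mathbf P}}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\T}{\mathtt T}
\newcommand{\tK}{\widetilde K}
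\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}

\begin{document}

\title[The Frobenius morphism of quantum symmetric pairs]
{A degree argument for the Frobenius morphism of quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Sale proved that Lusztig's quantum Frobenius morphism restricts to modified $\imath$quantum groups by computing the images of all $\imath$divided powers, type by type. We give a short proof which treats all Satake diagrams at once and uses no formula for $\imath$divided powers. A $\Z$-grading of the ambient quantum group takes the place of the computations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\Ud$ be a modified quantum group of finite type. Let $l$ be an odd positive integer, not divisible by $3$ when a factor of type $G_2$ occurs, and let $\Ap$ be the quotient of $\A=\Z[v,v^{-1}]$ by the $l$-th cyclotomic polynomial. Lusztig \cite{Lu90,Lu93} constructed the quantum Frobenius morphism
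\[
\Fr:{}_\Ap\Ud\longrightarrow{}_\Ap\Ud^*,
\]
whose target is a modified enveloping algebra. It divides the exponent of a divided power $E_i^{(n)}$ or $F_i^{(n)}$ by $l$ when this is possible, and kills the divided power otherwise.

\subsection{}
To a Satake diagram $(\I=\Iw\sqcup\Ib,\tau)$, Letzter \cite{Le99} attached a coideal subalgebra $\Ui\subset\U$, now called an $\imath$quantum group; see also Kolb \cite{Ko14}. Its modified form has an integral form ${}_\A\Uid$, introduced by Bao and Wang \cite{BW18}, who later showed that it is generated by $\imath$divided powers \cite{BW21}.

Bao and Sale \cite[Theorem~4.1]{BSa21} proved that $\Fr$ restricts to a homomorphism
\[
\Fr:{}_\Ap\Uid\longrightarrow{}_\Ap\Usd .
\]
They determine the image of every $\imath$divided power, separately for three kinds of vertices $i\in\Iw$. The first kind is handled by the quantum binomial formula. The second requires a recursion for correction terms and an inspection of five diagrams of real rank one. The third rests on the formulas of Berman and Wang \cite{BeW18} and splits further according to parities. The theorem is quoted in the work of Bao and Song on Frobenius splittings \cite{BSo22} and in that of Song and Zhang on quantum symmetric spaces \cite{SZ26}. We know of no other proof.

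\subsection{}
In this paper we prove the same theorem (Theorem~\ref{thm:main}) without these computations. Give $E_i$ and $F_i$ degrees $1$ and $-1$ for $i\in\Iw$, and give all other generators degree $0$. Then $\Fr$ vanishes in every degree not divisible by $l$. The generator $B_i=F_i+Y_i$ of $\Ui$ has components of degrees $-1$ and $1$. We show that it has an integral ``$l$-th divided power'' of the shape
\[
b_i=F_i^{(l)}+(\text{terms of odd degree strictly between $-l$ and $l$})+Y_i^{(l)}.
\]
There is no need to know the middle terms, since $\Fr$ kills them all. Hence $\Fr(b_i)$ is the generator $B_i$ of the target. For $l>1$ we also have $\Fr(B_i)=0$. An induction on the degree shows that, up to nonzero scalars, these two elements and the generators indexed by $\Ib$ account for the whole algebra.

\subsection{}
Apart from Lusztig's book, we use one result. It identifies ${}_\A\Uid1_{\ov\la}$ with the corresponding piece of a parabolic subalgebra (Theorem~\ref{thm:BW}, from \cite{BW18}). This is a substantial theorem, but it concerns generic $v$ and does not involve $l$ or $\Fr$. It is used in \cite{BSa21} as well; see Remark~\ref{rem:input}.

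Two ideas below are borrowed. Replacing $F_i$ by $B_i$ in a monomial and inducting on the error goes back to Letzter and Kolb, and is the method of \cite[Lemma~3.22]{BW18}. That the lattice hypothesis of \cite{BSa21} always holds (Lemma~\ref{lem:lattice}) was observed by Song and Zhang \cite[\S2.6]{SZ26}. We do not rederive the images of the individual $\imath$divided powers, nor the separate result of \cite[\S5]{BSa21} on the small $\imath$quantum group.

\subsection{}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:star} describes the target algebra. The theorem is proved in Section~\ref{sec:Fr}.

\section{Preliminaries}\label{sec:prelim}

Our notation is that of \cite{Lu93} and \cite{BSa21}.

\subsection{Cartan data and root data}

\subsubsection{}
Fix a root datum $(Y,X,\dots)$ of finite type $(\I,\cdot)$, with simple coroots $i\in Y$ and simple roots $i'\in X$. Put $v_i=v^{i\cdot i/2}$, $[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$ and $[n]_i^!=[1]_i\cdots[n]_i$.

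Fix an odd integer $l>0$ prime to every $i\cdot i/2$. With the usual normalization of the Cartan datum, this is the condition on $l$ in the introduction. Let $f_l$ be the $l$-th cyclotomic polynomial. The ring $\Ap=\A/(f_l)$ is an integral domain in which $v^l=1$.

\subsubsection{}
Following \cite[2.2.4, 2.2.5]{Lu93}, put $i\circ j=l^2(i\cdot j)$ and
\[
X^*=\{\la\in X\mid\langle i,\la\rangle\in l\Z\text{ for all }i\in\I\},\qquad
Y^*=\operatorname{Hom}(X^*,\Z).
\]
With simple roots $li'$ and simple coroots $l^{-1}\langle i,\cdot\rangle$, this is a root datum of type $(\I,\circ)$. Its Cartan matrix is the original one, and its Weyl group action on $X^*$ is the restriction of the action on $X$. We mark objects attached to this datum with a star, except that we use the same letters for the generators of the two quantum groups. Note that $v_i^*=v_i^{l^2}$ equals $1$ in $\Ap$.

\subsection{Quantum groups}

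\subsubsection{}
Let $\U$ be the quantum group over $\Q(v)$, with generators $E_i,F_i,K_\mu$, and put $\tK_i=K_{(i\cdot i/2)i}$. Let $\Ud=\bigoplus_{\la\in X}\Ud1_\la$ be its modified form. The subalgebra ${}_\A\Ud$ generated over $\A$ by all $E_i^{(n)}1_\la$ and $F_i^{(n)}1_\la$ is a free $\A$-module, and multiplication gives isomorphisms \cite[23.2]{Lu93}
\begin{equation}\label{eq:tri}
{}_\A\U^-\otimes_\A{}_\A\U^+\xrightarrow{\ \sim\ }{}_\A\Ud1_\la,\qquad x\otimes y\mapsto xy1_\la .
\end{equation}

For a commutative $\A$-algebra $R$, put ${}_R\Ud=R\otimes_\A{}_\A\Ud$. The completion ${}_R\Ud^\wedge$ is the algebra of formal sums $\sum_{\la\in X}x_\la$, with $x_\la\in{}_R\Ud1_\la$, in which only finitely many weights in $\Z[\I]$ occur. It is torsion-free if $R$ is a domain. We omit the subscript when $R=\Q(v)$.

We write $\T_w=\T''_{w,+1}$ for Lusztig's braid group operators. They act on ${}_\A\Ud$, with $\T_w(1_\la)=1_{w\la}$ \cite[41.1]{Lu93}.

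\subsubsection{}
We recall the quantum Frobenius morphism.

\begin{thm}[{\cite[35.1.9]{Lu93}}]\label{thm:Lu}
There is an $\Ap$-algebra homomorphism $\Fr:{}_\Ap\Ud\to{}_\Ap\Ud^*$ which sends $E_i^{(n)}1_\la$ and $F_i^{(n)}1_\la$ to $E_i^{(n/l)}1_\la$ and $F_i^{(n/l)}1_\la$ if $l\mid n$ and $\la\in X^*$, and to $0$ otherwise.
\end{thm}

It extends termwise to the completions. We also need the standard identity
\begin{equation}\label{eq:braid}
\Fr\circ\T_w=\T_w\circ\Fr
\end{equation}
(cf.\ \cite[41.1.9]{Lu93}). To check it, recall from \cite[37.1.3]{Lu93} that
\begin{align*}
\T_j(E_j^{(n)}1_\la)&=(-1)^nv_j^{nm}F_j^{(n)}1_{s_j\la}\quad\text{for some }m\in\Z,\\
\T_j(E_k^{(n)}1_\la)&=\sum_{r+s=-n\langle j,k'\rangle}(-1)^rv_j^{-r}E_j^{(s)}E_k^{(n)}E_j^{(r)}1_{s_j\la}\quad(k\ne j),
\end{align*}
with analogous formulas for $F_j^{(n)}$ and $F_k^{(n)}$. A term survives $\Fr$ only if $\la\in X^*$ and $l$ divides the exponents of all its divided powers. Its power of $v_j$ is then $1$, and dividing the exponents by the odd number $l$ does not change its sign. What remains is the same formula in ${}_\Ap\Ud^*$.

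\subsection{Quantum symmetric pairs}

\subsubsection{}
Let $\tau$ be an involution of the Cartan datum, extended to involutions of $X$ and $Y$ that preserve the pairing. Let $\Ib\subset\I$ and $\Iw=\I\setminus\Ib$. Write $\wb$, $\rho_\bullet$ and $\rho_\bullet^\vee$ for the longest element and the half sums of positive roots and coroots attached to $\Ib$. We assume that $(\Ib,\tau)$ is admissible: $\tau$ preserves $\Ib$ and acts there as $-\wb$, and $\langle\rho_\bullet^\vee,i'\rangle\in\Z$ whenever $i=\tau i\in\Iw$. Put
\[
\theta=-\wb\tau,\qquad \breve X=(1-\theta)X,\qquad X_\imath=X/\breve X,
\]
and let $\ov\la\in X_\imath$ be the class of $\la\in X$.

Choose parameters $\vs_i\in\pm v^\Z$, for $i\in\Iw$, such that
\begin{equation}\label{eq:par}
\vs_i=\vs_{\tau i}\ \text{ if } i\cdot\theta(i)=0,\qquad
\vs_i\vs_{\tau i}=(-1)^{\langle2\rho_\bullet^\vee,i'\rangle}v_i^{-\langle i,2\rho_\bullet+\wb\tau i'\rangle}.
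\end{equation}
As in \cite[Theorem~4.1]{BSa21}, the other parameters $\kappa_i$ are taken to be $0$.

\begin{definition}
The $\imath$quantum group $\Ui$ is the subalgebra of $\U$ generated by $E_j,F_j$ for $j\in\Ib$, by $K_\mu$ for $\mu=\theta\mu\in Y$, and by
\[
B_i=F_i+Y_i,\qquad Y_i=\vs_i\T_{\wb}(E_{\tau i})\tK_i^{-1}\qquad(i\in\Iw).
\]
\end{definition}

\subsubsection{}
The modified algebra $\Uid$ of \cite[\S3.7]{BW18} has orthogonal idempotents $1_\zeta$, for $\zeta\in X_\imath$, and is spanned by the elements $x1_\zeta$ with $x\in\Ui$. There is an algebra homomorphism
\[
\imath:\Uid\longrightarrow\Ud^\wedge,\qquad x1_\zeta\mapsto\sum_{\ov\la=\zeta}x1_\la .
\]
The integral form ${}_\A\Uid$ consists of the elements $u$ with $\imath(u)1_\la\in{}_\A\Ud$ for all $\la$. It contains $B_i1_\zeta$ for $i\in\Iw$, and $E_j^{(n)}1_\zeta$, $F_j^{(n)}1_\zeta$ for $j\in\Ib$. Putting ${}_R\Uid=R\otimes_\A{}_\A\Uid$, we obtain $\imath:{}_R\Uid\to{}_R\Ud^\wedge$.

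\subsubsection{}
Define a $\Z$-grading on $\U$ by
\[
\deg E_i=-\deg F_i=1\quad(i\in\Iw),\qquad
\deg E_j=\deg F_j=\deg K_\mu=0\quad(j\in\Ib,\ \mu\in Y).
\]
With $\deg1_\la=0$, the algebras ${}_R\Ud$ and ${}_R\Ud^\wedge$ are graded too. Since $\wb$ changes a weight only by roots indexed by $\Ib$, we have $\deg Y_i=1$.

Let ${}_\A\Pd1_\la$ be the $\A$-span of the elements $x1_\la$, where $x$ is a monomial in the $F_i^{(n)}$ $(i\in\I)$ and the $E_j^{(n)}$ $(j\in\Ib)$. Let $\Pd1_\la$ be its $\Q(v)$-span. Both are graded and lie in degrees $\le0$. Under \eqref{eq:tri}, ${}_\A\Pd1_\la$ corresponds to the tensor product of ${}_\A\U^-$ with the degree $0$ part of ${}_\A\U^+$. Discarding the parts of ${}_\A\U^+$ of positive degree therefore defines a degree-preserving projection
\[
\pi_\la:{}_\A\Ud1_\la\longrightarrow{}_\A\Pd1_\la .
\]
We keep this notation after extension of scalars, and put $p_\la(u)=\pi_\la(\imath(u)1_\la)$.

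\begin{thm}[{\cite[Lemma~3.22, Corollary~6.20]{BW18}}]\label{thm:BW}
For each $\la\in X$, the map $p_\la:\Uid1_{\ov\la}\to\Pd1_\la$ is bijective, and it restricts to a bijection ${}_\A\Uid1_{\ov\la}\to{}_\A\Pd1_\la$.
\end{thm}

By base change, $p_\la:{}_R\Uid1_{\ov\la}\to{}_R\Pd1_\la$ is bijective for every $R$.

\begin{lem}\label{lem:sat}
The map $\imath$ is injective on $\Uid$ and on ${}_\Ap\Uid$. If $x\in{}_\Ap\Ud^\wedge$ and $cx\in\imath({}_\Ap\Uid)$ for some nonzero $c\in\Ap$, then $x\in\imath({}_\Ap\Uid)$.
\end{lem}

\begin{proof}
If $\imath(u)=0$, then $p_\la(u1_{\ov\la})=0$ for all $\la$, so $u=0$. If $\imath(u)=cx$, then $p_\la(u1_{\ov\la})=c\,\pi_\la(x1_\la)$, so every $u1_{\ov\la}$ is divisible by $c$ in ${}_\Ap\Uid$. Thus $u=cu'$ for some $u'$, and $x=\imath(u')$ because ${}_\Ap\Ud^\wedge$ is torsion-free.
\end{proof}

From now on we drop $\imath$ from the notation. The homogeneous components of an element of $\Uid$ are always taken in $\Ud^\wedge$; they need not belong to $\Uid$.

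\section{The $\imath$quantum group $\U^{*,\imath}$}\label{sec:star}

\subsection{Root data}
The lattice $X^*$ is stable under $\tau$ and the Weyl group, hence under $\theta$. The pair $(\Ib,\tau)$ is admissible for the starred datum, since the Cartan matrix is unchanged. Put $\breve X^*=(1-\theta)X^*$ and $X^*_\imath=X^*/\breve X^*$. The following equality is a standing hypothesis in \cite{BSa21}. We include its proof from \cite[\S2.6]{SZ26}.

\begin{lem}\label{lem:lattice}
We have $\breve X^*=X^*\cap\breve X$.
\end{lem}

\begin{proof}
Let $\mu=(1-\theta)\nu\in X^*$ with $\nu\in X$. Both $2\mu=(1-\theta)\mu$ and $l\mu=(1-\theta)(l\nu)$ lie in $\breve X^*$. As $l$ is odd, so does $\mu$. The other inclusion is clear.
\end{proof}

We may thus view $X^*_\imath$ as a subgroup of $X_\imath$. For $\zeta\in X_\imath$ we then have
\begin{equation}\label{eq:idem}
\Fr(1_\zeta)=\sum_{\mu\in X^*,\ \ov\mu=\zeta}1_\mu=
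\begin{cases}1_\zeta,&\text{if }\zeta\in X^*_\imath,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
To shorten formulas, we set $1_\zeta=0$ in the starred algebras when $\zeta\notin X^*_\imath$.

\subsection{The algebra $\U^{*,\imath}$}
Raising \eqref{eq:par} to the odd power $l^2$ shows that the parameters $\vs_i^*=\vs_i^{l^2}$ satisfy \eqref{eq:par} for the starred datum. Let $\U^{*,\imath}\subset\U^*$ be the resulting $\imath$quantum group. Theorem~\ref{thm:BW} and Lemma~\ref{lem:sat} apply to it, so ${}_\Ap\Usd$ is a subalgebra of ${}_\Ap\Ud^{*,\wedge}$.

In $\Ap$ we have $v_i^*=1$, and $\vs_i^*=\vs_i^l$ since both equal the sign of $\vs_i$. Consequently
\begin{equation}\label{eq:Bstar}
B_i1_\mu=F_i1_\mu+\vs_i^l\,\T_{\wb}(E_{\tau i})1_\mu
\quad\text{in }{}_\Ap\Ud^*\qquad(i\in\Iw,\ \mu\in X^*).
\end{equation}

\section{Quantum Frobenius homomorphism}\label{sec:Fr}

\begin{thm}[{\cite[Theorem~4.1]{BSa21}}]\label{thm:main}
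The homomorphism $\Fr:{}_\Ap\Ud^\wedge\to{}_\Ap\Ud^{*,\wedge}$ maps ${}_\Ap\Uid$ into ${}_\Ap\Usd$. It therefore restricts to a homomorphism of $\Ap$-algebras
\[
\Fr:{}_\Ap\Uid\longrightarrow{}_\Ap\Usd .
\]
\end{thm}

For $l=1$ the map $\Fr$ is the identity, so we assume $l\ge3$. The proof rests on the following observation.

\begin{lem}\label{lem:deg}
If $x\in{}_\Ap\Ud^\wedge$ is homogeneous of degree not divisible by $l$, then $\Fr(x)=0$.
\end{lem}

\begin{proof}
Each $x1_\la$ is a linear combination of monomials of that degree in the divided powers. Every such monomial has a factor whose exponent is not divisible by $l$.
\end{proof}

\subsection{}
We first lift $F_i^{(l)}$ to the integral $\imath$quantum group. Put $Y_i^{(l)}=Y_i^l/[l]_i^!$.

\begin{prop}\label{prop:lift}
For $i\in\Iw$ and $\zeta\in X_\imath$ there is an element $b_{i,\zeta}\in{}_\A\Uid1_\zeta$ such that, for all $\mu$ with $\ov\mu=\zeta$,
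\begin{equation}\label{eq:shape}
b_{i,\zeta}1_\mu=F_i^{(l)}1_\mu+Y_i^{(l)}1_\mu+(\text{terms of odd degree $d$ with $|d|<l$}).
\end{equation}
\end{prop}

\begin{proof}
Fix $\la$ with $\ov\la=\zeta$. Let $V_n$ be the space of elements of $\Uid1_\zeta$ whose homogeneous components have degrees in $\{-n,-n+2,\dots,n\}$. Let $P_n$ be the sum of the graded pieces of $\Pd1_\la$ of degrees $-n,-n+2,-n+4,\dots$. Both spaces are zero for $n<0$. We claim that
\begin{equation}\label{eq:claim}
P_n\subset p_\la(V_n).
\end{equation}

The piece of $\Pd1_\la$ of degree $-n$ is spanned by elements $w1_\la$, where $w$ is a word in the $F_k$ $(k\in\I)$ and $E_j$ $(j\in\Ib)$ with exactly $n$ letters indexed by $\Iw$. Replace each of these $n$ letters $F_k$ by $B_k=F_k+Y_k$, and call the result $\widetilde w\in\Ui$. Expanding the product, and using $\deg Y_k=\deg F_k+2$, we find
\begin{equation}\label{eq:word}
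\widetilde w1_\zeta\in V_n,\qquad p_\la(\widetilde w1_\zeta)-w1_\la\in P_{n-2}.
\end{equation}
Since $V_{n-2}\subset V_n$, the claim follows by induction on $n$.

Now apply \eqref{eq:word} to $w=F_i^l$ and divide by $[l]_i^!$. By \eqref{eq:claim} there is $z\in V_{l-2}$ such that
\[
b_{i,\zeta}:=\frac{B_i^l}{[l]_i^!}1_\zeta-z
\qquad\text{satisfies}\qquad p_\la(b_{i,\zeta})=F_i^{(l)}1_\la .
\]
As $F_i^{(l)}1_\la\in{}_\A\Pd1_\la$, Theorem~\ref{thm:BW} gives $b_{i,\zeta}\in{}_\A\Uid$. Finally, \eqref{eq:shape} follows by expanding $(F_i+Y_i)^l$, because $l$ is odd and $z\in V_{l-2}$.
\end{proof}

\subsection{}
The degrees alone now determine the images of the elements we need.

\begin{prop}\label{prop:images}
For $i\in\Iw$ and $\zeta\in X_\imath$, we have $\Fr(B_i1_\zeta)=0$ and $\Fr(b_{i,\zeta})=B_i1_\zeta$.
\end{prop}

\begin{proof}
The first equality is immediate from Lemma~\ref{lem:deg}. For the second, let $\ov\mu=\zeta$. The homogeneous components of $b_{i,\zeta}1_\mu$ are integral, since ${}_\A\Ud$ is graded. By Lemma~\ref{lem:deg}, only the first two terms of \eqref{eq:shape} can survive $\Fr$. Moving the factors $\tK_i^{-1}$ to the right in $Y_i^l$ gives
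\[
Y_i^{(l)}1_\mu=\vs_i^l\,v_i^{-a\,l(l-1)/2-l\langle i,\mu\rangle}\,\T_{\wb}(E_{\tau i}^{(l)})1_\mu,
\qquad a=\langle i,\wb\tau i'\rangle .
\]
The exponent of $v_i$ is a multiple of $l$. Hence, by \eqref{eq:braid} and \eqref{eq:Bstar},
\[
\Fr(b_{i,\zeta}1_\mu)=F_i1_\mu+\vs_i^l\,\T_{\wb}(E_{\tau i})1_\mu=B_i1_\mu
\qquad\text{if }\mu\in X^*.
\]
If $\mu\notin X^*$, the image is $0$. Sum over $\mu$ and use \eqref{eq:idem}.
\end{proof}

\subsection{}
It remains to see that these elements suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the $\Ap$-subalgebra
\[
S=\{u\in{}_\Ap\Uid\mid\Fr(u)\in{}_\Ap\Usd\}.
\]
By Theorem~\ref{thm:Lu} and \eqref{eq:idem}, it contains all $1_\zeta$, and all $E_j^{(a)}1_\zeta$, $F_j^{(a)}1_\zeta$ with $j\in\Ib$. By Proposition~\ref{prop:images}, it contains all $B_i1_\zeta$ and $b_{i,\zeta}$ with $i\in\Iw$. So for each $\zeta$ and each $g$ in the list
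\begin{equation}\label{eq:list}
F_i,\ F_i^{(l)}\quad(i\in\Iw),\qquad E_j^{(a)},\ F_j^{(a)}\quad(j\in\Ib,\ a\ge0),
\end{equation}
there is an element $\widetilde g(\zeta)\in S1_\zeta$ equal to $\sum_{\ov\mu=\zeta}g1_\mu$ plus terms of higher degree.

Fix $\la\in X$ and put $M=p_\la(S1_{\ov\la})\subset{}_\Ap\Pd1_\la$. Since $p_\la$ is bijective, it is enough to prove that $M={}_\Ap\Pd1_\la$. Lemma~\ref{lem:sat}, applied to $\U^{*,\imath}$, shows that $cu\in S$ implies $u\in S$ for $u\in{}_\Ap\Uid$ and $0\ne c\in\Ap$. Therefore, for $x\in{}_\Ap\Pd1_\la$,
\begin{equation}\label{eq:div}
cx\in M\ \text{ and }\ c\ne0\quad\Longrightarrow\quad x\in M .
\end{equation}

We show by induction on $n$ that $M$ contains the piece of degree $-n$; there is nothing to prove for $n<0$. Let $x\in{}_\Ap\Pd1_\la$ be a monomial of degree $-n$ in the divided powers. For $i\in\Iw$ and $a=kl+r$ with $0\le r<l$, we have
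\[
F_i^r\,(F_i^{(l)})^k=\frac{[a]_i^!}{([l]_i^!)^k}\,F_i^{(a)} .
\]
The coefficient lies in $\A$. It is nonzero in $\Ap$, because for $m\ge1$ the polynomial $f_l$ divides $[m]_i$ exactly once if $l\mid m$, and does not divide it otherwise. Thus
\[
cx=g_1\cdots g_t1_\la
\]
for some nonzero $c\in\Ap$ and some $g_1,\dots,g_t$ from \eqref{eq:list}.

Let $\la_s\in X$ be the sum of $\la$ and the weights of $g_{s+1},\dots,g_t$, and put
\[
u=\widetilde g_1(\ov{\la_1})\cdots\widetilde g_t(\ov{\la_t})\,1_{\ov\la}\in S1_{\ov\la}.
\]
Then $u1_\la$ equals $cx$ plus terms of degree $>-n$. The same holds for $p_\la(u)\in M$, since $\pi_\la$ preserves degrees and fixes $x$. By induction $p_\la(u)-cx\in M$. Hence $cx\in M$, and $x\in M$ by \eqref{eq:div}.
\end{proof}

\subsection{}
The restricted morphism can be described on all elements at once.

\begin{cor}
For $\la\in X^*$ we have $\Fr=(p_\la^*)^{-1}\circ\Fr\circ p_\la$ on ${}_\Ap\Uid1_{\ov\la}$. The homomorphism $\Fr:{}_\Ap\Uid\to{}_\Ap\Usd$ is surjective.
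\end{cor}

\begin{proof}
Evaluating on monomials in \eqref{eq:tri}, we see that $\pi_\la^*\circ\Fr=\Fr\circ\pi_\la$, and that $\Fr$ maps ${}_\Ap\Pd1_\la$ onto ${}_\Ap\Pd^*1_\la$. Both assertions now follow from Theorems~\ref{thm:BW} and~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:input}
Theorem~\ref{thm:BW} is quoted in \cite[\S5]{BSa21}. Its integral half also follows formally from its first half and the $\imath$divided powers on which \cite[\S4]{BSa21} is based. Indeed, these are integral elements equal to $F_i^{(n)}$ plus terms of higher degree. Substituting them into monomials and inducting on the degree, as above, gives $p_\la({}_\A\Uid1_{\ov\la})={}_\A\Pd1_\la$. Our proof thus needs the existence of such elements, but no formula for them.
\end{rem}

\begin{rem}
The assumption $\kappa_i=0$, made both here and in \cite[Theorem~4.1]{BSa21}, has a visible role. It ensures that $B_i$ has no component of degree $0$. Since $l$ is odd, $b_{i,\zeta}$ has none either, and $0$ is the only degree strictly between $-l$ and $l$ not covered by Lemma~\ref{lem:deg}.
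\end{rem}

\begin{thebibliography}{BeW18}

\bibitem[BSa21]{BSa21}
H.~Bao and T.~Sale, \emph{Quantum symmetric pairs at roots of $1$}, Adv. Math. \textbf{380} (2021), 107576; arXiv:1910.04393.

\bibitem[BSo22]{BSo22}
H.~Bao and J.~Song, \emph{Symmetric subgroup schemes, Frobenius splittings, and quantum symmetric pairs}, arXiv:2212.13426.

\bibitem[BW18]{BW18}
H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018), 1099--1177.

\bibitem[BW21]{BW21}
H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157} (2021), 1507--1537.

\bibitem[BeW18]{BeW18}
C.~Berman and W.~Wang, \emph{Formulae of $\imath$-divided powers in $\mathbf U_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra \textbf{222} (2018), 2667--2702.

\bibitem[Ko14]{Ko14}
S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

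\bibitem[Le99]{Le99}
G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Lu90]{Lu90}
G.~Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Lu93]{Lu93}
G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, Boston, 1993.

\bibitem[SZ26]{SZ26}
J.~Song and W.~Zhang, \emph{Quantum symmetric spaces at roots of $1$}, arXiv:2610.25624.

\end{thebibliography}

\end{document}
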